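\documentclass[12pt,draftcls,journal,onecolumn]{IEEEtran}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{{\mathrm{Tr}}}
\newcommand{\gf}{{\mathrm{GF}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\cB}{{\mathcal{B}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cM}{{\mathcal{M}}}
\newcommand{\cN}{{\mathcal{N}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\be}{{\mathbf{e}}}
\newcommand{\bone}{{\mathbf{1}}}
\newcommand{\fs}{{\mathfrak{s}}}

\begin{document}

\title{Infinite families of cyclic and negacyclic codes supporting $t$-designs for every $t$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Infinite families of cyclic codes are known to support nontrivial designs of strength up to $4$. Wang, Tang and Ding asked whether some constacyclic code supports a simple $5$-design, and whether an infinite family of such codes exists. This paper answers both questions affirmatively, for every strength. For every $t$ and every sufficiently large prime $p$, there is a power $q$ of $p$ with the following property. For infinitely many $N$, there is a cyclic code of length $p^N-1$ over $\gf(q)$ whose codewords of weight $p^N-p^{N-1}$ support a nontrivial simple $t$-design. The field does not grow with the length. The same is proved for negacyclic codes, and for $\lambda$-constacyclic codes with any prescribed $\lambda$. Three open problems are also presented.
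\end{abstract}

\begin{IEEEkeywords}
Constacyclic code, cyclic code, negacyclic code, $t$-design, trace function.
\end{IEEEkeywords}

\section{Introduction}\label{sec-intro}

Let $t\le\kappa\le n$ be positive integers. A {\it simple $t$-design} with $n$ points and block size $\kappa$ is a nonempty set of $\kappa$-subsets of an $n$-set, called {\it blocks}, such that all $t$-subsets lie in the same number of blocks. The integer $t$ is its {\it strength}. The design is {\it nontrivial} if some $\kappa$-subset is not a block. When $\kappa\le n-t$, the complements of the blocks also form a $t$-design. Nontrivial simple $t$-designs exist for all $t$ by a theorem of Teirlinck \cite{Tei87}; see also \cite{Kee14,KLP17}.

Let $\C$ be a linear code of length $n$ over $\gf(q)$ and let $\lambda\in\gf(q)^*$. The code is {\it $\lambda$-constacyclic} if it is invariant under
$$(c_0,c_1,\ldots,c_{n-1})\mapsto(\lambda c_{n-1},c_0,\ldots,c_{n-2}).$$
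The cases $\lambda=1$ and $\lambda=-1$ give the {\it cyclic} and the {\it negacyclic} codes. The {\it support} of a codeword is the set of its nonzero positions. Write $\cB_w(\C)$ for the set of the supports of all codewords of weight $w$. If $\cB_w(\C)$ is a $t$-design, then $\C$ is said to {\it support} this design. The classical ways to prove that this happens use a $t$-homogeneous automorphism group or the Assmus-Mattson theorem \cite{AM69}. The subject is surveyed in \cite{DTbook}.

Many infinite families of cyclic codes support $3$-designs \cite{DT20,DTbook}. Tang and Ding \cite{TD21} found the first infinite family of linear codes supporting $4$-designs. These are cyclic codes of length $q+1$ over $\gf(q)$, where $q$ is an odd power of $2$. Yan and Zhou \cite{YZ22} found more $4$-designs in the same codes, and Baek and Kim \cite{BK26} recently gave a second family with the same parameters. Wang, Tang and Ding \cite{WTD23} constructed the first infinite families of negacyclic codes supporting $3$-designs, and Hu et al. \cite{HLWZ26} extended them to other constacyclic codes. In \cite{WTD23} it was noted that no cyclic code was known to support a $5$-design, and that no linear code was known to support a nontrivial $6$-design. That paper ends by asking for one constacyclic code supporting a simple $5$-design, and for an infinite family of them. To our knowledge, strength $4$ has remained the record for infinite families of constacyclic codes.

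The objective of this paper is to show that the strength is unbounded. For every $t\ge2$ and every sufficiently large prime $p$, we construct infinitely many cyclic codes over one field of characteristic $p$ that support nontrivial simple $t$-designs (Theorem \ref{thm-main}). Negacyclic and other constacyclic codes follow (Theorem \ref{thm-consta}).

A cyclic code of length $p^N-1$ is determined by a set of monomials on $\gf(p^N)^*$, so this set is the only thing we may choose. We choose it so that every codeword with at least $p^{N-1}-1$ zeros factors as $u\cdot(c+f)$, where $c\in\gf(p)$ and $f$ is a trace function. Leaving a monomial out of the set imposes on $u$ a linear equation whose coefficients are coefficients of $f$. We show that such equations can simulate a computation on $f$. The computation recognizes a family of trace functions whose zero sets form a $t$-design, and a nonzero $u$ exists only for the members of this family.

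The rest of this paper is organized as follows. Section \ref{sec-prelim} fixes the notation and proves two known facts. Section \ref{sec-zeros} establishes the factorization. Section \ref{sec-designs} constructs the designs, and Section \ref{sec-codes} constructs the codes. Section \ref{sec-finals} summarizes the paper and lists open problems.

\section{Preliminaries}\label{sec-prelim}

\subsection{Notation}\label{sec-notation}

Fix $t\ge 2$. The following parameters are chosen in order and are used throughout.
\begin{itemize}
\item $r=2t+1$, $e=r^{60t}$, $J=r+2$ and $D=2Je$.
\item $p$ is a prime with $p>100D^2$. Put $C_0=p^{3t^2+t}$ and $C_1=(r(60t+1)+t+1)C_0$.
\item $a\ge300$ is an even integer with
\begin{equation}\label{eq-a}
\binom{a+r}{r+2}\ge 30ta\binom{a/2+r-1}{r-1}+ta+aC_1 .
\end{equation}
Every large even $a$ qualifies, as the two sides have degrees $r+2$ and $r$ in $a$.
\item $S=\{s\in\Z_{\ge0}^a: 1\le|s|\le D\}$, where $|s|$ is the sum of the entries. The unit vectors of $\Z^a$ are $\be_0,\ldots,\be_{a-1}$.
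\item $R=20|S|+4$, $b=5R$ and $q_0=p^{ab}$. The alphabet size $q$ is any power of $q_0$ with $q>q_0$.
\item $d$ is a sufficiently large integer coprime to $a$. Put $m=bd$, $N=am$, $n=p^N-1$ and $\kappa=p^{N-1}-1$.
\item $F=\gf(p^m)$, $E=\gf(p^N)$, and $K$ is their algebraic closure. The element $\theta$ is primitive in $E$, and $\tr$ is the trace from $F$ to $\gf(p)$.
\end{itemize}
A quantity is called {\it constant} if it is bounded independently of $d$. The symbol $O(\cdot)$ is used in the same sense.

\subsection{Trace polynomials}\label{sec-trace}

For $x\in E$ put $X_j=\tr_{E/F}(\theta^{j-1}x)$ for $1\le j\le a$, and $Y_l=x^{p^{ml}}$ for $0\le l<a$. The $X_j$ are coordinates on $E\cong F^a$, and they are related to the $Y_l$ by an invertible linear substitution over $E$. Let $\cM$ be the space of polynomials over $F$ in $X_1,\ldots,X_a$ of degree at most $D$ with constant term $0$. Equivalently, $\cM$ consists of the polynomials
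$$G=\sum_{s\in S}c_sY^s\quad\text{with } c_s\in E \text{ and } c_{s^+}=c_s^{p^m},$$
where $s^+$ is the cyclic shift of $s$. For $G\in\cM$ define
$$f_G(x)=\tr(G(x)),\qquad Z(G)=\{x\in E^*: f_G(x)=0\}.$$
The monomials of $f_G$ have distinct exponents modulo $n$. So $G\mapsto f_G$ is injective.

We also use the variables $y_i=x^{p^{bi}}$ for $i\in\Z/ad\Z$, so that $Y_l=y_{dl}$. Let $\widehat S$ be the set of $s\in\Z_{\ge0}^{ad}$ with $1\le|s|\le D$ whose support lies in one residue class modulo $d$. Put
$$H_G=\sum_{g=0}^{d-1}\sum_{s\in S}c_s^{p^{bg}}\prod_{l=0}^{a-1}y_{g+dl}^{s_l}=\sum_{s\in\widehat S}h_sy^s,\qquad \varphi_G=\sum_{j=0}^{2R-1}H_G^{p^j}.$$
As functions on $E$, we have
\begin{equation}\label{eq-f}
f_G=\varphi_G+\sum_{j=2R}^{b-1}\sum_{s\in\widehat S}h_s^{p^j}y^{p^js}.
\end{equation}
For any $H=\sum_{s\in\widehat S}h_sy^s\in K[y]$, put $H^+=\sum_s h_s^{p^b}y_+^s$, where $y_+=(y_{i+1})_i$. Comparing coefficients shows that $H=H^+$ if and only if $H=H_G$ for some $G\in\cM$.

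Call $G$ {\it regular} if $c_{D\be_0}c_{(D-1)\be_0}\ne0$. For regular $G$ define
\begin{equation}\label{eq-inv}
\tau_l=\frac{c_{D\be_l}}{c_{(D-1)\be_l}}=\tau_0^{p^{ml}},\qquad \gamma=\frac{c_{D\be_0}}{\tau_0^D},\qquad \zeta=\gamma^{p-1},\qquad \tilde c_s=\frac{c_s}{\gamma\prod_l\tau_l^{s_l}}.
\end{equation}
Let $\lambda\in\gf(p)^*$ and $\alpha\in E^*$. Replacing $G(x)$ by $\lambda G(\alpha x)$ multiplies $\tau_0$ by $\alpha$ and $\gamma$ by $\lambda$. It does not change $\zeta$ or the $\tilde c_s$. Let $G^{(j)}\in\cM$ be the polynomial with coefficients $c_s^{p^j}$. Then $Z(G^{(j)})=Z(G)^{p^j}$.

\subsection{Two known facts}

The first fact goes back to Ray-Chaudhuri and Wilson \cite{RW75}.

\begin{lemma}\label{lem-gram}
For $t$-subsets $T,T'$ of $E^*$, let $A_0(T,T')$ be the probability that a uniformly random $\kappa$-subset of $E^*$ contains $T\cup T'$. Then every eigenvalue of the matrix $A_0$ is at least $n^{-2t}$.
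\end{lemma}

\begin{proof}
With $j=|T\cap T'|$ we have
$$\binom n\kappa A_0(T,T')=\binom{n-2t+j}{n-\kappa}=\sum_{i=0}^t\binom{n-2t}{n-\kappa-i}\binom ji .$$
For each $i$, the matrix $\binom{|T\cap T'|}{i}$ is a Gram matrix. For $i=t$ it is the identity. So the eigenvalues are at least $\binom{n-2t}{\kappa-t}/\binom n\kappa\ge n^{-2t}$.
\end{proof}

The second fact is a version of a theorem of Ehrenfeucht and Pe{\l}czy\'nski; see \cite{Sch85}.

\begin{lemma}\label{lem-irr}
Over a field of characteristic $p>D$, a sum of at least three nonconstant polynomials of degree at most $D$ in pairwise disjoint sets of variables is irreducible.
\end{lemma}

\begin{proof}
We may assume that the field is algebraically closed. Give the variables of each summand $U$ the weight $D!/\deg U$. The part $\Phi$ of highest weight in the sum is the sum of the leading forms of the summands. A factorization of the sum gives a factorization of $\Phi$ into two nonconstant weighted forms. Both vanish at the origin, so their common zero set has codimension at most $2$. All partial derivatives of $\Phi$ vanish on this set. By Euler's identity, however, each leading form has a nonzero partial derivative. Three nonzero polynomials in disjoint sets of variables cannot all vanish on a set of codimension at most $2$.
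\end{proof}

\section{Functions with many zeros}\label{sec-zeros}

The next lemma describes all the codewords that will matter.

\begin{lemma}\label{lem-zeros}
Let
\begin{equation}\label{eq-Theta}
\Theta=P(y)+\sum_{j=2R}^{b-1}\sum_{s\in\widehat S}U_{j,s}(y)\,y^{p^js},
\end{equation}
where $P,U_{j,s}\in K[y]$. Assume that in each variable $P$ has degree less than $p^{2R}$ and every $U_{j,s}$ has degree at most $\frac23p^{2R}$. Assume that $\Theta$ is a nonzero function on $E^*$ with at least $\kappa$ zeros. Then there are a nonzero $G\in\cM$, an element $c\in\gf(p)$ and a nonzero $u\in K[y]$ such that
$$U_{j,s}=h_s^{p^j}u\ \text{ for all } j,s,\qquad P=u\,(c+\varphi_G),$$
where $H_G=\sum_s h_sy^s$. In particular, $\Theta=u\,(c+f_G)$ on $E^*$.
\end{lemma}

\begin{proof}
Put $k=2R+2$. For $k\le j<b$ introduce new variables $z_j=(z_{i,j})_{i\in\Z/ad\Z}$. A polynomial in $K[y,z]$ defines a function on $E^*$ through $z_{i,j}=y_i^{p^j}$.

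\noindent{\bf Step 1.} Let $\Psi\in K[y,z]$ be nonzero, of degree less than $p^k$ in each $y$-variable and at most $2D^2$ in each $z$-variable. We claim that if $\Psi$ has at least $\kappa$ zeros in $E^*$, then it involves every $z_{i,j}$ with $j>k$.

Distinct monomials of $\Psi$ give powers of $x$ whose exponents have distinct strings of $N$ digits in base $p$. Suppose that $z_{i,j}$ is absent and $j>k$. Then in every exponent the digit in place $bi+j$ is $0$, and the digit just below it is at most $2D^2$. Replacing $x$ by $x^p$ permutes $E^*$ and rotates the digits. After a suitable rotation we obtain a nonzero polynomial in $x$ of degree less than $(2D^2+1)p^{N-2}\le\kappa$. This proves the claim.

\noindent{\bf Step 2.} Put $P_0=P+\sum_sU_{2R,s}y^{p^{2R}s}$ and
\begin{align*}
\Psi_1&=P_0+\sum_sU_{k-1,s}y^{p^{k-1}s}+\sum_{j=k}^{b-1}\sum_sU_{j,s}z_j^s,\\
\Psi_2&=P_0^p+\sum_sU_{b-1,s}^py_+^s+\sum_{j=k}^{b-1}\sum_sU_{j-1,s}^pz_j^s .
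\end{align*}
They represent the functions $\Theta$ and $\Theta^p$. Their degrees are at most $(D+1)p^{k-1}$ in each $y$-variable and at most $D$ in each $z$-variable. By Step 1, both involve every $z_{i,j}$ with $j>k$. By Lemma \ref{lem-irr}, both are irreducible over the field $K(y)$.

Their resultant with respect to $z_{0,b-1}$ vanishes at the zeros of $\Theta$ and does not involve $z_{0,b-1}$. It satisfies the degree bounds of Step 1, because $2D(D+1)<p$. Hence it is the zero polynomial, and $\Psi_2=\lambda\Psi_1$ for some $\lambda\in K(y)^*$.

\noindent{\bf Step 3.} Comparing the coefficients of $z_j^s$ gives
\begin{equation}\label{eq-rec}
U_{j-1,s}^p=\lambda U_{j,s}\qquad(k\le j<b).
\end{equation}
Choose $s_0$ with $U_{b-1,s_0}\ne0$. Then $U_{j,s_0}\neq0$ for all $j\ge k-1$. In each of the sequences
$$\left(U_{j,s}/U_{j,s_0}\right)_{k-1\le j<b}\quad\text{and}\quad\left(U_{j,s_0}/U_{j-1,s_0}\right)_{k\le j<b},$$
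every term is the $p$-th power of the preceding term. As $b-1-k\ge2R$, the last term is a $p^{2R}$-th power. Its numerator and denominator have degree less than $p^{2R}$ in each variable. So all terms lie in $K$.

It follows that the $U_{j,s}$ with $j\ge k-1$ are scalar multiples of one nonzero polynomial $u$. By (\ref{eq-rec}), $\lambda$ is a scalar multiple of $u^{p-1}$. Rescale $u$ so that $\lambda=u^{p-1}$. Then (\ref{eq-rec}) shows that there are $h_s\in K$, not all zero, with $U_{j,s}=h_s^{p^j}u$ for $j\ge k-1$. Put $H=\sum_sh_sy^s$.

\noindent{\bf Step 4.} The terms of $\Psi_2=\lambda\Psi_1$ that are free of $z$ give
$$P_0^p+u^pH^+=u^{p-1}\big(P_0+uH^{p^{k-1}}\big).$$
So the rational function $c=P_0/u-\sum_{j=0}^{2R}H^{p^j}$ satisfies $c^p-c=H-H^+$. It is integral over $K[y]$, and is therefore a polynomial. Since $\deg(H-H^+)\le D<p$, we have $c\in K$. As $H-H^+$ has no constant term, we get $c\in\gf(p)$ and $H=H^+$. Thus $H=H_G$ for a nonzero $G\in\cM$, and
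$$P+\sum_sU_{2R,s}y^{p^{2R}s}=u\,(c+\varphi_G)+\sum_sh_s^{p^{2R}}u\,y^{p^{2R}s}.$$
The polynomials $P$, $U_{2R,s}$, $u$ and $u(c+\varphi_G)$ all have degree less than $p^{2R}$ in each variable. So the two sides agree term by term, which gives the remaining identities.
\end{proof}

\begin{lemma}\label{lem-distinct}
Let $G,G'\in\cM$ be nonzero. If $Z(G)=Z(G')$ and this set has at least $\kappa$ elements, then $G'=\lambda G$ for some $\lambda\in\gf(p)^*$.
\end{lemma}

\begin{proof}
By (\ref{eq-f}), Lemma \ref{lem-zeros} applies to $f_G+\theta f_{G'}$. Here the $U_{j,s}$ are scalars, so $u$ is a scalar. Hence all values of $f_G+\theta f_{G'}$ lie in $u\cdot\gf(p)$. This means that $f_G$ and $f_{G'}$ are proportional over $\gf(p)$.
\end{proof}

\section{A family of $t$-designs from trace polynomials}\label{sec-designs}

In this section we construct a subset of $\cM$ whose zero sets form a $t$-design, and which is defined by short equations. We start from random Feistel permutations \cite{LR88} and reduce their error by composition, as in \cite{KNR09}. The remaining error is removed by reweighting, an idea of Alon and Lovett \cite{AL13}. To obtain a simple design, we realize the weights by storing extra data in the polynomial itself.

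\subsection{The polynomials}

Write $X'=(X_1,\ldots,X_{a/2})$ and $X''=(X_{a/2+1},\ldots,X_a)$. A {\it seed} $\fs$ consists of the following data:
\begin{itemize}
\item a polynomial $g_0$ over $F$ in $X_1,\ldots,X_{a-1}$ of degree less than $r$;
\item for each $1\le k\le60t$, a list of $a/2$ polynomials $g_{k,j}$ over $F$ in $a/2$ variables, of degree less than $r$;
\item points $x_1,\ldots,x_t\in E$ and an index $\iota\in F^{aC_1}$.
\end{itemize}
We regard $\fs$ as a vector over $F$ of constant length. Let $\eta$ be the form of degree $J$ in $X_1,\ldots,X_{a-1}$ whose coefficients, in a fixed order, are the entries of $\fs$ other than those of $g_0$, followed by zeros. There are enough coefficients by (\ref{eq-a}). Fix a nonsquare $\nu\in F$ and put
$$\psi_0=X_1^{2J}+X_1^{2J-2}X_2,\qquad \psi_1=(X_1^2-\nu)g_0+\eta .$$
Let $\pi_\fs$ be the permutation of $E$ obtained by applying the rounds $0,1,\ldots,60t$ below in order:
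\begin{align*}
\text{round }0:\quad&X_a\leftarrow X_a+\psi_0+\psi_1;\\
\text{odd round }k:\quad&X_j\leftarrow X_j+X_a^r+g_{k,j}(X'')\quad(j\le a/2);\\
\text{even round }k>0:\quad&X_j\leftarrow X_j+X_1^r+g_{k,j}(X')\quad(j>a/2).
\end{align*}
Define $G_\fs(x)=X_a(\pi_\fs(x))-X_a(\pi_\fs(0))$. Since $\pi_\fs$ is a permutation, $\tr(G_\fs)$ takes every value of $\gf(p)$ exactly $p^{N-1}$ times on $E$. Moreover, $G_\fs(0)=0$.

\begin{lemma}\label{lem-seed}
The following statements hold.
\begin{enumerate}
\item[{\rm (i)}] $G_\fs\in\cM$ and $|Z(G_\fs)|=\kappa$. The coefficients of $G_\fs$ satisfy $c_{D\be_0}=1$ and $c_{(D-1)\be_0}=e\theta$.
\item[{\rm (ii)}] The coefficients of $G_\fs$ are polynomials of constant degree in $\fs$. There is an $F$-affine map $\Omega$ on $\cM$ with $\Omega(G_\fs)=\fs$ for all $\fs$.
\end{enumerate}
\end{lemma}

\begin{proof}
Omit round $0$ for the moment. By induction, each coordinate changed in round $k$ equals $X_a^{r^k}$ plus terms of lower degree. So the last coordinate of the output is $X_a^e$ plus terms of lower degree. Now substitute round $0$. As $\deg\psi_0=2J$ and $\deg\psi_1\le J$, we get
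\begin{equation}\label{eq-top}
G_\fs=\psi_0^e+e\psi_0^{e-1}\psi_1+(\text{terms of degree at most }D-2J+1).
\end{equation}
In particular, $G_\fs=X_1^D+eX_1^{D-2}X_2+(\text{terms of degree at most }D-2)$. The coefficient of $Y_0$ is $1$ in $X_1$ and $\theta$ in $X_2$. This proves (i).

The first claim of (ii) is clear. The map $\fs\mapsto\psi_1$ is linear, and $\deg\psi_1\ge2$ when $\fs\ne0$, because $\deg((X_1^2-\nu)g_0)<J$. Hence the linear map that sends $\fs$ to the part of $e\psi_0^{e-1}\psi_1$ of degree at least $D-2J+2$ is injective. By (\ref{eq-top}), this part can be read from $G_\fs-\psi_0^e$. A linear left inverse gives $\Omega$.
\end{proof}

\subsection{The weights}

Split a point of $E$ into the three components $X'$, $(X_{a/2+1},\ldots,X_{a-1})$ and $X_a$. Let $\Gamma$ be the group of maps that act on each component by a $\gf(p)$-linear bijection and preserve $\tr(X_a)$. The $\Gamma$-orbit of a tuple $(x_1,\ldots,x_t)$ is determined by the values $\tr(X_a(x_i))$ and by the $\gf(p)$-linear relations among the $x_i$ in each component. The space $\gf(p)^t$ has at most $p^{t^2}$ subspaces. So $\Gamma$ has at most $C_0$ orbits on $t$-tuples, and hence on $t$-subsets.

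Fix $x_1,\ldots,x_t$ and $\iota$, and choose $g_0$ and the $g_{k,j}$ uniformly and independently. For $t$-subsets $T,T'$ of $E^*$, put
$$A(T,T')=\Pr\,[\,T\cup T'\subseteq Z(G_\fs)\,].$$

\begin{lemma}\label{lem-weights}
The matrix $A$ does not depend on $x_1,\ldots,x_t$ and $\iota$. There are integers $N_T$ with $1\le N_T\le p^{NC_1}$, depending only on the $\Gamma$-orbit of $T$, such that $\sum_{T'}A(T,T')N_{T'}$ is positive and independent of $T$.
\end{lemma}

\begin{proof}
The event in question depends only on the images of the at most $r$ points of $T\cup T'\cup\{0\}$. A random polynomial of degree less than $r$ takes independent uniform values at any $r$ distinct points, and $X_1^2-\nu$ has no zero. So, whatever the $g_{k,j}$ are, round $0$ acts on our points as if it added to $X_a$ a uniformly random function of the other coordinates. In particular, its output is independent of the $g_{k,j}$. Likewise, each later round acts as if it added to one half of the coordinates a fresh uniformly random function of the other half.

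We may therefore compute $A$ with these random functions. This proves the first claim. It also shows that the entries of $A$ are integer multiples of $p^{-Nr(60t+1)}$. The distribution of each such round is invariant under conjugation by $\Gamma$. So $A(\phi T,\phi T')=A(T,T')$ for all $\phi\in\Gamma$.

Next, apply four consecutive rounds, starting with an odd one, to a tuple of at most $r$ distinct points. After the first round, the halves $X'$ are distinct, except with probability at most $\binom r2p^{-N/2}$. If they are distinct, the second round makes the halves $X''$ independent and uniform. These are distinct, with the same bound on the exception. In that case the third round makes the halves $X'$ independent and uniform as well. The fourth round preserves the uniform distribution. Hence the output is within $\ell^1$-distance $3r^2p^{-N/2}\le p^{-N/3}$ of the uniform distribution on tuples of distinct points.

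Let $B$ be the transition matrix of the four rounds, and let $B_0$ be the matrix with uniform rows. Both are doubly stochastic, so $B^{15t}-B_0=(B-B_0)^{15t}$. The rows of this matrix have $\ell^1$-norm at most $p^{-5tN}$. For a uniformly random permutation in place of $\pi_\fs$, the zero set is a uniformly random $\kappa$-subset of $E^*$. So the entries of $A-A_0$ are at most $p^{-5tN}$ in absolute value. Thus $\|A-A_0\|\le n^{-4t}$ in the operator norm. By Lemma \ref{lem-gram}, $A$ is invertible and $\|A^{-1}\|\le2n^{2t}$.

Let $\bone$ be the all-one vector, and let $a_0>0$ be the common row sum of $A_0$. Then
$$\|a_0A^{-1}\bone-\bone\|_2=\|A^{-1}(A_0-A)\bone\|_2\le2n^{2t}n^{-4t}n^{t/2}<1 .$$
So $A^{-1}\bone$ has positive entries. By uniqueness, it is constant on $\Gamma$-orbits. Its values solve a nonsingular system with one equation and one unknown for each orbit. After multiplication by $p^{Nr(60t+1)}$, this system has integer entries of size at most $p^{N(r(60t+1)+t)}$. By Cramer's rule, a positive multiple of $A^{-1}\bone$ has integer entries of size at most $C_0!\,p^{N(r(60t+1)+t)C_0}\le p^{NC_1}$. We take these entries as the $N_T$.
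\end{proof}

\subsection{The designs and their equations}

Fix an order on $F$, and order $F^{aC_1}$ lexicographically. This set has $p^{NC_1}$ elements. Call a seed {\it admissible} if $T=\{x_1,\ldots,x_t\}$ is a $t$-subset of $Z(G_\fs)$ and $\iota$ is one of the first $N_T$ vectors. Put
\begin{align*}
\cG&=\{G_\fs:\fs\text{ is admissible}\},\\
\widehat\cG&=\{\lambda G^{(j)}(\alpha x):G\in\cG,\ \lambda\in\gf(p)^*,\ \alpha\in E^*,\ 0\le j<N\}.
\end{align*}
By Lemma \ref{lem-seed}, every member of $\cG$ is regular, and all members have the same values
$$\tau_0=(e\theta)^{-1},\qquad\gamma=(e\theta)^D,\qquad\zeta=\zeta_*:=\theta^{D(p-1)}.$$
The order of $\zeta_*$ exceeds $p^{N/2}$. So $\zeta_*$ generates $E$ over $\gf(p)$.

\begin{theorem}\label{thm-design}
The following statements hold.
\begin{enumerate}
\item[{\rm (i)}] The set $\{Z(G):G\in\widehat\cG\}$ is a nontrivial simple $t$-design on $E^*$ with block size $\kappa$.
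\item[{\rm (ii)}] There is a list of $O(1)$ polynomials over $\gf(p)$ in $\zeta$ and the $\tilde c_s$ such that a regular $G\in\cM$ belongs to $\widehat\cG$ if and only if they all vanish at $G$. Each of them is a product of $O(p^m)$ factors that have degree at most $N$ in $\zeta$ and constant degree in the $\tilde c_s$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Let $T$ be a $t$-subset of $E^*$. The number of admissible seeds with $T\subseteq Z(G_\fs)$ equals $t!\sum_{T'}A(T,T')N_{T'}$ times the number of choices for $g_0$ and the $g_{k,j}$. By Lemma \ref{lem-weights}, it is positive and independent of $T$. By Lemmas \ref{lem-distinct} and \ref{lem-seed}, distinct seeds give distinct zero sets. So $\{Z(G):G\in\cG\}$ is a simple $t$-design.

The set in (i) is the union of the images of this design under the $nN$ permutations $x\mapsto\alpha^{-1}x^{p^j}$. We claim that these images are pairwise disjoint. By Lemma \ref{lem-distinct}, a block determines the polynomial $G^{(j)}(\alpha x)$ up to a factor in $\gf(p)^*$. For this polynomial $\zeta=\zeta_*^{p^j}$, which determines $j$. The value of $\tau_0$ then determines $\alpha$. This proves the claim, so the union is a simple $t$-design. It has at most $|\cM|\le p^{N|S|}<\binom n\kappa$ blocks.

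(ii) A polynomial $G\in\cM$ lies in $\cG$ if and only if $G=G_{\Omega(G)}$ and $\Omega(G)$ is admissible. The first condition is a list of $|S|$ equations of constant degree in the $c_s$.

Consider conditions of the form $P(c)\in\Sigma$. Here $\Sigma$ is a subset of $F$, and $P$ is a polynomial over $E$ of constant degree that takes values in $F$ on $\cM$. Admissibility is a Boolean combination of a constant number of such conditions. Indeed, such conditions express that the $x_i$ are distinct and nonzero, and that $\tr(G(x_i))=0$. They express the traces and the linear relations that determine the $\Gamma$-orbit. For each orbit, they also express the comparisons of single coordinates that decide the lexicographic inequality.

The negation of such a condition has the same form. So admissibility is a conjunction of $O(1)$ disjunctions of $O(1)$ such conditions. A condition is equivalent to $\prod_{\beta\in\Sigma}(P(c)-\beta)=0$, and a disjunction corresponds to a product. Thus $\cG$ is cut out of $\cM$ by $O(1)$ polynomials over $E$, each a product of $O(p^m)$ factors of constant degree.

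In these factors substitute $c_s=\gamma\,\tilde c_s\prod_l\tau_l^{s_l}$, using the values of $\gamma$ and the $\tau_l$ common to the members of $\cG$. Write each coefficient as a polynomial in $\zeta_*$ over $\gf(p)$ of degree less than $N$, and replace $\zeta_*$ by $\zeta$. Finally, add the minimal polynomial of $\zeta_*$, evaluated at $\zeta$, to the list.

The set of regular solutions contains $\cG$. It is invariant under $G\mapsto G^{(1)}$ and $G(x)\mapsto\lambda G(\alpha x)$, so it contains $\widehat\cG$. Conversely, let $G$ be a regular solution. By the first operation we may assume that $\zeta=\zeta_*$. By the second we may then assume that $\gamma$ and $\tau_0$ have the values common to $\cG$. The equations now say that $G\in\cG$.
\end{proof}

\section{Cyclic and constacyclic codes supporting $t$-designs}\label{sec-codes}

\subsection{Tests}

We first regard exponents as points of a lattice of high dimension. A {\it cell} is a pair $(\beta,g)$ with $0\le\beta<R$ and $0\le g<d$. The $d$ cells with the same $\beta$ form a {\it row}. A {\it position} $w$ assigns a vector $w_{\beta,g}\in\Z^a$ to each cell, and it defines the monomial
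$$x^w=\prod_{\beta,g,l}y_{g+dl}^{\,p^{2\beta}w_{\beta,g,l}}.$$
Distinct positions with entries in $[0,p^2)$ give distinct monomials in $y$, of degree less than $p^{2R}$ in each variable.

A {\it step} is a position that equals $s$ or $ps$ in one cell, for some $s\in S$, and is zero in all other cells. Then
$$\varphi_G=\sum_{v\text{ a step}}\varphi_vx^v .$$
Here $\varphi_v=c_s^{p^{2\beta+bg}}$ if $v$ equals $s$ in the cell $(\beta,g)$, and $\varphi_v=c_s^{p^{2\beta+bg+1}}$ if it equals $ps$ there. Put $\varphi_v=0$ when $v$ is not a step.

The substitution $y_i\mapsto y_{i+a}$ induces a map $\sigma$ of order $d$ on positions. It satisfies $x^{\sigma w}=(x^w)^{q_0}$ and $\varphi_{\sigma v}=\varphi_v^{q_0}$. Since $\gcd(a,d)=1$, it permutes the cells of each row in a single cycle. Let $\bone_\beta$ be the position with all entries $1$ in row $\beta$ and $0$ elsewhere. Then $x^{\bone_\beta}$ is a power of the norm of $x$ to $\gf(p^b)$, so it lies in $\gf(q_0)^*$ for all $x\in E^*$.

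A {\it test} is a pair $(W,\Lambda)$ of disjoint finite sets of positions. Its {\it kernel} at $G\in\cM$ is the space of all formal sums $u=\sum_{w\in W}u_wx^w$ over $K$ with
\begin{equation}\label{eq-ker}
\sum_{w\in W}\varphi_{h-w}u_w=0\quad\text{for all }h\in\Lambda .
\end{equation}
The test {\it rejects} $G$ if the kernel is zero. It {\it accepts} $G$ if the kernel contains some $u$ with $u(x)\in\gf(q)^*$ for all $x\in E^*$. We say that $h\in\Lambda$ {\it meets} $w\in W$ if $h-w$ is a step. Two positions that differ in at least two cells never meet.

\begin{lemma}\label{lem-product}
Let $(W_1,\Lambda_1)$ and $(W_2,\Lambda_2)$ be tests supported on disjoint sets of rows. Their {\it product}
$$\big(W_1+W_2,\ (\Lambda_1+W_2)\cup(W_1+\Lambda_2)\big)$$
is a test. It accepts $G$ if both factors accept $G$, and it rejects $G$ if one factor rejects $G$.
\end{lemma}

\begin{proof}
Let $h_1\in\Lambda_1$, $w_1'\in W_1$ and $w_2,w_2'\in W_2$. Since $h_1\ne w_1'$, the position $h_1+w_2$ differs from $w_1'+w_2'$, and can meet it only if $w_2=w_2'$. The same holds with the factors interchanged. So the kernel of the product is the tensor product of the two kernels.
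\end{proof}

\subsection{Tests that simulate programs}

Let $\Pi$ be a nonempty subset of $S$. A {\it pivot} is a step whose nonzero cell holds $s$ or $ps$, where $s$ is a cyclic shift of a member of $\Pi$. Call $G$ {\it $\Pi$-regular} if $c_s\ne0$ for all $s\in\Pi$. In that case $\varphi_v\ne0$ for every pivot $v$.

Fix a row, called the {\it data row}. A {\it balanced quotient} of length $L$ is an expression
$$z=\prod_{k=1}^L\frac{\varphi_{v_k}}{\varphi_{v_k'}},\qquad \sum_kv_k=\sum_kv_k',$$
where the $v_k$ are steps and the $v_k'$ are pivots in the data row, and the common sum has entries at most $2D^2p$.

A {\it program} starts with a variable $U_0$. It defines new variables from earlier ones by the rules $U=U'+U''$ and $U=zU'$, where $z$ is a balanced quotient. Some variables are designated as outputs. The {\it size} of the program is the number of additions plus the total length of the quotients, counted at each use. A $\Pi$-regular $G$ {\it passes} the program if all outputs vanish when $U_0=1$. Multiplication by an element of $\gf(p)$ takes a constant number of additions.

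Turning a computation into the singularity of a sparse matrix is an idea of Valiant \cite{Val79}. In the next lemma the matrix must also have the translation-invariant form (\ref{eq-ker}).

\begin{lemma}\label{lem-program}
Assume that the cyclic shifts of the members of $\Pi$ include $\mu$ linearly independent vectors. Let $\rho\ge1$, and consider a program of size $\ell\le p^{\mu\rho d/11}$. There is a test, supported on the data row and any $\rho+3$ other rows, that accepts every $\Pi$-regular $G$ passing the program and rejects every other $\Pi$-regular $G$.

The test has $O(d\ell^2)$ positions, whose entries are at most $p^2/5$ in absolute value. In one row $\beta_3$, not the data row, each of its positions equals $0$ or $\bone_{\beta_3}$.
\end{lemma}

\begin{proof}
Call $\rho$ of the extra rows {\it transport rows}, and denote the other three by $\beta_1,\beta_2,\beta_3$. Let $G$ be $\Pi$-regular. None of the sets constructed below depends on $G$.

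\noindent{\bf Step 1: a graded system.} We convert the program into a linear system. Each unknown $U$ has a {\it degree} $\delta(U)$, which is a position supported on the data row. Each equation has a degree $\delta$ and has the form $\sum\varphi_{\delta-\delta(U)}U=0$. The sum is over at most three unknowns of distinct degrees, and each $\delta-\delta(U)$ is a step. The variables of the program get degree $0$.

Fix distinct pivots $v_0,v_1,v_2,v_3$ in the data row. Let $1\le k\le3$, and let $V_1,\ldots,V_k$ be unknowns of degree $0$. To impose $V_1+\cdots+V_k=0$, introduce unknowns $V_i'$ of degree $v_0-v_i$ and the following equations of degree $v_0$:
$$\varphi_{v_0}V_i+\varphi_{v_i}V_i'=0\quad(1\le i\le k),\qquad\sum_{i=1}^k\varphi_{v_i}V_i'=0 .$$
Such relations express additions, changes of sign and the vanishing of the outputs.

To multiply $U'$ by a balanced quotient $\prod_k\varphi_{v_k}/\varphi_{v_k'}$, first discard the factors with $v_k=v_k'$. Put $V^{(0)}=U'$, and introduce unknowns $V^{(k)}$ of degree $\sum_{i\le k}(v_i-v_i')$ with
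$$\varphi_{v_k}V^{(k-1)}+\varphi_{v_k'}V^{(k)}=0 .$$
The last unknown has degree $0$ and equals $\pm zU'$.

The resulting system has at most $M=O(\ell)$ unknowns and at most $M$ equations. All degrees have entries at most $3D^2p$ in absolute value. Since pivots have nonzero coefficients, $U_0$ determines all other unknowns. So the system has only the zero solution if $G$ fails, and has a solution over $E$ with $U_0\ne0$ if $G$ passes.

\noindent{\bf Step 2: realizing the system as a kernel.} In the transport rows choose four disjoint sets of $\lfloor\rho d/4\rfloor$ cells, and identify each with an index set $I$. A {\it site} is an element of $(\Z^a)^I$. A {\it move} is a site that holds one of the $\mu$ independent vectors at one index and is zero elsewhere. The moves are linearly independent, and each gives a pivot in each of the four sets of cells.

The grid $\{0,\ldots,p-1\}^k$ has a Hamiltonian path, and $M<p^{\mu\rho d/10}$. Use two disjoint sets of at least $\mu\rho d/10$ moves and one further move. We obtain distinct sites
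$$\langle i,j,\epsilon\rangle\qquad(0\le i,j\le M,\ \epsilon\in\{0,1\}),$$
with entries in $[0,Dp]$, such that two sites whose labels differ by a unit vector differ by a move or its negative.

Number the unknowns and the equations starting from $1$. Attach a tree to the $i$-th unknown as follows. It contains the path $\langle i,0,0\rangle,\ldots,\langle i,M,0\rangle$. For each equation $j$ in which this unknown occurs, it also contains the path
$$\langle i,j,0\rangle,\ \langle i,j,1\rangle,\ \langle i-1,j,1\rangle,\ \ldots,\ \langle0,j,1\rangle .$$
Two trees intersect only if their unknowns occur in a common equation. So the trees of distinct unknowns of equal degree are disjoint. The site $\langle0,j,1\rangle$ lies exactly on the trees of the unknowns of equation $j$.

Write $[\xi_1,\xi_2,\xi_3,\xi_4;\delta]$ for the position that equals $\xi_1,-\xi_2,\xi_3,-\xi_4$ in the four sets of cells and $\delta$ in the data row. Define $W_0$ and $\Lambda_0$ by the following rules.
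\begin{itemize}
\item For each unknown of degree $\delta$ and each vertex $\xi$ of its tree, put $[\xi,\xi,\xi,\xi;\delta]$ in $W_0$.
\item For each edge $\{\xi,\xi'\}$ of this tree, where $\xi'-\xi$ is a move, put $[\xi',\xi',\xi,\xi;\delta]$ in $W_0$. Put $[\xi',\xi,\xi,\xi;\delta]$ and $[\xi',\xi',\xi',\xi;\delta]$ in $\Lambda_0$.
\item For each equation $j$, of degree $\delta$, put $[\xi,\xi,\xi,\xi;\delta]$ in $\Lambda_0$, where $\xi=\langle0,j,1\rangle$.
\end{itemize}

Suppose that $h\in\Lambda_0$ equals or meets $w\in W_0$. Then they differ in at most one of the five components. The first two components of $w$ are equal, and so are its third and fourth. There are three cases.
\begin{itemize}
\item If $h=[\xi',\xi,\xi,\xi;\delta]$, then $w=[\xi,\xi,\xi,\xi;\delta]$ or $w=[\xi',\xi',\xi,\xi;\delta]$.
\item If $h=[\xi',\xi',\xi',\xi;\delta]$, then $w=[\xi',\xi',\xi,\xi;\delta]$ or $w=[\xi',\xi',\xi',\xi';\delta]$.
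\item If $h$ comes from equation $j$, then $w=[\xi,\xi,\xi,\xi;\delta(U)]$, where $\xi=\langle0,j,1\rangle$ and $U$ occurs in that equation.
\end{itemize}
In every case $h-w$ is indeed a step, and in the first two cases it is a pivot. In particular, $W_0\cap\Lambda_0=\emptyset$.

For a move $v$, let $v^{1},\ldots,v^{4}$ be the four corresponding pivots, and put $\chi(v)=\varphi_{v^1}\varphi_{v^3}/(\varphi_{v^2}\varphi_{v^4})\in E^*$. Extend $\chi$ to a homomorphism on the lattice generated by the moves. The two equations (\ref{eq-ker}) belonging to an edge determine the coefficient at $[\xi',\xi',\xi,\xi;\delta]$. They also say that $u_{[\xi,\xi,\xi,\xi;\delta]}/\chi(\xi)$ has the same value at both ends of the edge. This ratio is therefore constant on the tree, and we take it as the value of the unknown. The remaining equations (\ref{eq-ker}) are then those of Step 1, each multiplied by some $\chi(\xi)$.

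So the kernel of $(W_0,\Lambda_0)$ is isomorphic to the solution space of the graded system. Translate this test so that a vertex position of the unknown $U_0$ becomes the origin. Its kernel is zero if $G$ fails. If $G$ passes, the kernel contains an element over $E$ with a nonzero coefficient at the origin.

\noindent{\bf Step 3: values in $\gf(q)^*$.} Choose pivots $v$ and $v'$ in the cells $(\beta_1,0)$ and $(\beta_2,0)$. Put
\begin{align*}
W_1&=\bigcup_{k=0}^{d-1}\sigma^k(W_0+v'-v),&\Lambda_1&=\bigcup_{k=0}^{d-1}\sigma^k(\Lambda_0+v'-v),\\
W_2&=W_1\cup\{0\},&\Lambda_2&=\Lambda_1\cup\{\sigma^kv':0\le k<d\}.
\end{align*}
Positions in different rotated copies differ in four cells of the rows $\beta_1$ and $\beta_2$. So the kernel of $(W_1,\Lambda_1)$ is the direct sum of the kernels of the $d$ copies. These kernels are conjugate under the $q_0$-th power map. No element of $\Lambda_1$ meets the origin. The position $\sigma^kv'$ differs from every element of $W_1$ in row $\beta_1$, so it meets only $0$ and $\sigma^k(v'-v)$.

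The required test is
$$\big(W_1\cup(W_2+\bone_{\beta_3}),\ \Lambda_1\cup(\Lambda_2+\bone_{\beta_3})\big).$$
Its two parts differ in all cells of row $\beta_3$. Hence its kernel is the direct sum of the kernel of $(W_1,\Lambda_1)$ and $x^{\bone_{\beta_3}}$ times the kernel of $(W_2,\Lambda_2)$.

If $G$ fails, the first kernel is zero. An element of the second then vanishes on $W_1$, and the equation at $v'$ shows that it also vanishes at the origin. So the test rejects $G$.

If $G$ passes, choose $u'$ over $E$ in the kernel of the copy with $k=0$, with coefficient $-\varphi_{v'}/\varphi_v$ at $v'-v$. Let $u_1$ be the sum of its $d$ conjugates. Then $u_1$ is in the first kernel and $1+u_1$ is in the second. As a function,
$$u_1(x)=\tr_{E/\gf(q_0)}(u'(x))\in\gf(q_0).$$
Take $\omega\in\gf(q)\setminus\gf(q_0)$ and put
$$u=u_1+\omega x^{\bone_{\beta_3}}(1+u_1).$$
For $x\in E^*$, the elements $u_1(x)$ and $x^{\bone_{\beta_3}}(1+u_1(x))$ lie in $\gf(q_0)$ and are not both zero. So $u(x)\in\gf(q)^*$, and the test accepts $G$.

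Finally, the trees have $O(M^2)$ edges in total, and all entries are at most $3D^2p\le p^2/5$ in absolute value.
\end{proof}

\subsection{A test for the design}

Lemma \ref{lem-program} says nothing when a pivot coefficient vanishes. We deal with this by using one auxiliary test for each coefficient that could be nonzero.

\begin{lemma}\label{lem-guard}
Let $s\in S$ and $s'\in\{D\be_0,(D-1)\be_0\}$. On any five rows there is a test that rejects $G$ if $c_s\ne0$ and $c_{s'}=0$, and accepts $G$ otherwise. It has $O(dN^2)$ positions, whose entries are at most $p^2/5$ in absolute value.
\end{lemma}

\begin{proof}
Let $\Pi=\{s\}$, let $\beta$ be the data row, and put $k=|s|$ and $k'=|s'|$. For $c\in E$, let $\cN(c)$ be the $p^{2\beta}$-th power of the norm of $c$ to $\gf(p^b)$.

Place each of the $a$ cyclic shifts of $s$, counted with multiplicity, in each cell of row $\beta$. These $ad$ steps have sum $k\bone_\beta$, and the product of their coefficients is $\cN(c_s)$. With $ps$ in place of $s$, the sum is $pk\bone_\beta$ and the product is $\cN(c_s)^p$. The same applies to $s'$. Consider
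$$z=\frac{\cN(c_{s'})^{k(p-1)}}{\cN(c_s)^{kp-k'}\,\big(\cN(c_s)^p\big)^{k'-k}},$$
where the last factor is moved to the numerator if $k'<k$. The identities
$$k(p-1)=(kp-k')+(k'-k),\qquad k'\cdot k(p-1)=k(kp-k')+pk(k'-k)$$
show that the numerator and the denominator have equally many steps, with equal sums. The entries of these sums are at most $2D^2p$. So $z$ is a balanced quotient of length $O(N)$.

If $c_s\ne0$, then $z\in\gf(p^b)$, and $z=0$ exactly when $c_{s'}=0$. Hence the program with output $(z^{p^b-1}-1)U_0$ is passed exactly when $c_{s'}\ne0$. Its size is $O(N)\le p^{d/11}$. Lemma \ref{lem-program}, with $\mu=\rho=1$, gives a test that behaves as required when $c_s\ne0$.

Let $v$ be a step equal to $s$ in a cell of the data row. Add $2\cdot\bone_{\beta_3}$ to the first set of the test and $2\cdot\bone_{\beta_3}+v$ to the second. The new positions differ from the old ones in all cells of row $\beta_3$. If $c_s\ne0$, the kernel is unchanged. If $c_s=0$, it contains $x^{2\cdot\bone_{\beta_3}}$, so the test accepts $G$.
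\end{proof}

\begin{lemma}\label{lem-final}
There is a test $(W,\Lambda)$, with all entries in $[0,p^2/2]$ and $|W|\le p^{2m}N^{O(1)}$, that accepts every $G\in\widehat\cG$ and rejects every other nonzero $G\in\cM$.
\end{lemma}

\begin{proof}
Take $\Pi=\{D\be_0,(D-1)\be_0\}$, so that $\Pi$-regular means regular. Let row $0$ be the data row. In the cell $(0,0)$ the steps $s$ and $ps$ have coefficients $c_s$ and $c_s^p$. By (\ref{eq-inv}),
\begin{align*}
\tilde c_s&=\frac{c_s}{c_{D\be_0}}\left(\frac{c_{D\be_0}}{c_{(D-1)\be_0}}\right)^{D}\prod_l\left(\frac{c_{(D-1)\be_l}}{c_{D\be_l}}\right)^{s_l},\\
\zeta&=\frac{c_{D\be_0}^p}{c_{D\be_0}}\left(\frac{c_{(D-1)\be_0}^p}{c_{D\be_0}^p}\right)^{D}\left(\frac{c_{D\be_0}}{c_{(D-1)\be_0}}\right)^{D}.
\end{align*}
These are balanced quotients of constant length.

A program of size $O(N)$ multiplies a variable by one of the factors in Theorem \ref{thm-design}(ii). Multiplying by the factors in succession gives a program of size $O(Np^m)$ that a regular $G$ passes exactly when $G\in\widehat\cG$. Apply Lemma \ref{lem-program} with $\mu=a$ and $\rho=10|S|\ge R/3$. Its hypothesis holds because
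$$\mu\rho d/11\ge am/165>1.8\,m .$$
The resulting test uses $10|S|+4$ rows. Place the $2|S|$ tests of Lemma \ref{lem-guard} on the remaining $10|S|$ rows, five rows each, and take the product of all these tests.

A polynomial in $\widehat\cG$ is regular, so every factor accepts it. A nonzero polynomial that is not regular is rejected by one of the tests of Lemma \ref{lem-guard}. A regular polynomial outside $\widehat\cG$ is rejected by the first test. Now Lemma \ref{lem-product} applies.

Finally, translate the product by $\lfloor p^2/4\rfloor\sum_\beta\bone_\beta$. This multiplies the kernel by a monomial with values in $\gf(q_0)^*$, and it moves all entries into $[0,p^2/2]$.
\end{proof}

\subsection{The codes}

Let $(W,\Lambda)$ be the test of Lemma \ref{lem-final}. Let $V$ be the $K$-span of the following monomials:
\begin{itemize}
\item $x^{w+v}$, where $w\in W$, $v$ is a step and $w+v\notin\Lambda$;
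\item $x^wy^{p^js}$, where $w\in W$, $2R\le j<b$ and $s\in\widehat S$.
\end{itemize}
Define
$$\C=\left\{\big(\Theta(\theta^i)\big)_{i=0}^{n-1}:\ \Theta\in V,\ \Theta(x)\in\gf(q)\text{ for all }x\in E^*\right\}.$$
The two theorems below are the main results of this paper.

\begin{theorem}\label{thm-main}
Let $t\ge2$, and let $p$, $a$, $b$ and $q$ be as in Section \ref{sec-notation}. For every sufficiently large $d$ coprime to $a$, put $N=abd$. Then $\C$ is a cyclic code of length $p^N-1$ over $\gf(q)$, of dimension at most $p^{3N/a}$. Its codewords of weight $p^N-p^{N-1}$ support a nontrivial simple $t$-design.
\end{theorem}

\begin{proof}
The space $V$ is spanned by powers of $x$, so it is invariant under $x\mapsto\theta x$. Hence $\C$ is cyclic. Its dimension is at most $N|S||W|\le p^{3m}$. A codeword has weight $p^N-p^{N-1}$ exactly when it has $\kappa$ zeros. By Theorem \ref{thm-design}(i), it suffices to show that the zero sets of these codewords are precisely the sets $Z(G)$ with $G\in\widehat\cG$.

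Let $G\in\widehat\cG$. The test accepts $G$, so its kernel contains some $u$ with values in $\gf(q)^*$. By (\ref{eq-ker}), the polynomial $u\varphi_G$ has coefficient zero at every position in $\Lambda$. So $uf_G\in V$ by (\ref{eq-f}). This function takes values in $\gf(q)$, and its zero set is $Z(G)$.

Conversely, let $\Theta\in V$ have exactly $\kappa$ zeros in $E^*$. Write it in the form (\ref{eq-Theta}), where $P$ collects the monomials of the first kind and every $U_{j,s}$ is supported on $W$. The entries of each $w+v$ are less than $p^2$, and those of each $w\in W$ are at most $p^2/2$. So the degree conditions of Lemma \ref{lem-zeros} hold. Let $G$, $c$ and $u$ be given by that lemma.

The polynomial $u$ is a scalar multiple of some $U_{j,s}$, so it is supported on $W$. The polynomial $P=u(c+\varphi_G)$ has coefficient zero at every position in $\Lambda$, and $W\cap\Lambda=\emptyset$. Therefore $u$ is a nonzero element of the kernel. The test does not reject $G$, so $G\in\widehat\cG$.

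Consequently, $f_G$ takes every value of $\gf(p)$ exactly $p^{N-1}$ times on $E$, and $f_G(0)=0$. If $c\ne0$, then $\Theta=u(c+f_G)$ has at least $p^{N-1}>\kappa$ zeros in $E^*$, a contradiction. So $c=0$, and the zero set of $\Theta$ contains $Z(G)$. Both sets have $\kappa$ elements, so they are equal.
\end{proof}

\begin{theorem}\label{thm-consta}
Let $t\ge2$, let $p>100D^2$ be a prime, and let $\lambda$ be any nonzero element of the algebraic closure of $\gf(p)$. There is a finite field $\gf(q)$ containing $\lambda$ over which $\lambda$-constacyclic codes of infinitely many lengths support nontrivial simple $t$-designs. For negacyclic codes one may take $q=q_0^2$.
\end{theorem}

\begin{proof}
The order $k$ of $\lambda$ is coprime to $p$. Choose $j\ge2$ such that $k(q_0-1)$ divides $q_0^j-1$, and put $q=q_0^j$. If $\lambda=-1$, then $j=2$ works.

Let $d$ be large and coprime to $aj$. As $n=q_0^d-1$, we have $\gcd(n,q-1)=q_0-1$. So the $n$-th powers in $\gf(q)^*$ form the subgroup of order $(q-1)/(q_0-1)$, which contains $\lambda$. Write $\lambda=\alpha^n$ with $\alpha\in\gf(q)^*$. The map $(c_i)_i\mapsto(\alpha^{-i}c_i)_i$ preserves supports, and it carries the code of Theorem \ref{thm-main} to a $\lambda$-constacyclic code.
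\end{proof}

\begin{remark}
{\em The following comments describe the scope of these theorems.
\begin{itemize}
\item The case $t=5$ answers the last two open problems in the July 2022 version of \cite{WTD23}. The cases $t\ge6$ go beyond what was asked there.
\item For given $t$, the alphabet is fixed. In the families of \cite{BK26,TD21}, which have strength $4$, it grows with the length.
\item The integer $a$ may be taken arbitrarily large. So for any $\epsilon>0$ the dimension can be made smaller than $n^\epsilon$, at the cost of a larger alphabet.
\item The result is an existence theorem. The constants are far too large for a numerical example, and no attempt was made to reduce them. We do not determine the weight distribution, and we do not claim that $p^N-p^{N-1}$ is the minimum weight.
\end{itemize}}
\end{remark}

\section{Summary and concluding remarks}\label{sec-finals}

\subsection{Summary of the results}

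This paper proved the following.
\begin{itemize}
\item For every $t$, infinitely many cyclic codes over one finite field support nontrivial simple $t$-designs (Theorem \ref{thm-main}).
\item The same holds for negacyclic codes, and for $\lambda$-constacyclic codes with any prescribed $\lambda$, in every sufficiently large characteristic (Theorem \ref{thm-consta}).
\end{itemize}
The proof uses neither a multiply transitive group nor the Assmus-Mattson theorem. Its main tools are Lemmas \ref{lem-zeros} and \ref{lem-program}. Together they let the defining set of a cyclic code select the supports of one weight by a computation.

\subsection{Three open problems}

Large characteristic is essential to our proof of Lemma \ref{lem-zeros}. For example, Lemma \ref{lem-irr} fails for $p\le D$, because of additive polynomials.

\begin{open}
For every $t$, is there an infinite family of binary cyclic codes supporting nontrivial simple $t$-designs?
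\end{open}

The kernels of our tests may contain functions with zeros, and these can give codewords of smaller weight.

\begin{open}
For every $t$, is there an infinite family of cyclic codes whose minimum weight codewords support nontrivial simple $t$-designs?
\end{open}

In the designs obtained here, each $t$-subset lies in very many blocks.

\begin{open}
Is there an infinite family of constacyclic codes supporting nontrivial Steiner systems of strength at least $4$?
\end{open}

\end{document}
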